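\documentclass[12pt]{amsart}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amssymb}
\usepackage[colorlinks,allcolors=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\def\C{\mathbb C}\def\Z{\mathbb Z}\def\Q{\mathbb Q}\def\N{\mathbb N}
\def\bd{\mathbf d}\def\be{\mathbf e}\def\f{\mathbf f}
\def\cU{\mathcal U}\def\cO{\mathcal O}\def\cN{\mathcal N}\def\cX{\mathcal X}
\def\st{\mathrm{st}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\St}{St}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}
\title{Tautological bases of CoHA modules of free groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
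We study the Hilbert and Quot schemes of the group algebra of a free group. Their cohomology groups form modules over the cohomological Hall algebra (CoHA) of the group. These varieties have odd cohomology, and therefore no cell decomposition. We construct a canonical basis of their integral cohomology, consisting of monomials in even and odd tautological classes. The result holds for every quiver with a set of inverted loops and contains the bases of Franzen and Mozgovoy. It gives a positive formula for the mixed Hodge polynomials and determines the action of the automorphisms of the free group.
\end{abstract}

\maketitle

\section{Introduction}
Kontsevich and Soibelman \cite{KS} attached a cohomological Hall algebra (CoHA) to a quiver and, more generally, to a smooth algebra. It is the sum of the equivariant cohomology groups of the varieties of representations. Besides path algebras, the basic examples of smooth algebras are the group algebras $\C F_g$ of free groups. Their representations are local systems on punctured surfaces.
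\medskip

Modules over a CoHA come from framed representations \cite{So,Fr}. Let $Q$ be a quiver with the set of vertices $I$, and let $\bd,\f\in\N^I$. The non-commutative Hilbert scheme $\cN_{\bd,\f}$ classifies representations of dimension $\bd$ together with generators, $\f_i$ of them at the vertex $i$. It has a cell decomposition indexed by trees \cite{R1,ER}. Using these cells, Franzen \cite{Fr} (for one vertex) and Franzen and Mozgovoy \cite{FM} (for all quivers) found bases of its cohomology that consist of monomials in the Chern classes $c_{i,k}=c_k(\cU_i)$ of the tautological bundles.
\medskip

To include free groups, we fix a set $L$ of loops of $Q$ and consider the open subvariety
$$X_\bd\subset\cN_{\bd,\f}$$
on which the loops in $L$ act invertibly. If $Q$ has one vertex and $g$ loops, all of them in $L$, and $\f=w$, then $X_d$ is the variety of submodules of codimension $d$ in $(\C F_g)^{w}$.

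The known results on these varieties are mostly point counts. For $g=2$ and $w=1$, Bacher and Reutenauer \cite{BR} expressed the number of points of $X_d$ over a finite field in terms of indecomposable permutations. The corresponding character varieties were counted in \cite{MR}. Such counts do not give the Betti numbers, because the cohomology is not pure. For $g=1$ the variety $X_d$ is a Quot scheme of the curve $\C^\times$; for the cohomology of Quot schemes of projective curves see \cite{MN}.
\medskip

In this paper we find a tautological basis of $H^*(X_\bd,\Z)$ for all $Q$, $L$, $\bd$ and $\f$. A loop $a\in L$ at a vertex $i$ is an automorphism of $\cU_i$. It has odd characteristic classes
$$b_{a,k}\in H^{2k-1}(X_\bd,\Z),\qquad 1\le k\le\bd_i,$$
which are K\"unneth components of Chern classes, as in \cite{AB}. We call the classes $c_{i,k}$ and $b_{a,k}$, for $1\le k\le \bd_i$ and $a\in L$ a loop at $i$, the \emph{generators at $i$}. A \emph{monomial} is a product of generators in which no odd generator is repeated. We consider monomials up to sign and count their factors with multiplicity. For $\be\in\N^I$, let
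\begin{equation}\label{rho}
\rho_i(\be)=\f_i-\be_i+\sum_{(a:j\to i)\in Q_1}\be_j.
\end{equation}
We call a monomial \emph{admissible} if, for every $0\le\be\le\bd$ with $\be\ne\bd$, there is a vertex $i$ with $\be_i<\bd_i$ such that
\begin{equation}\label{adm}
\#\{\text{factors at $i$ of cohomological degree}\ge2(\bd_i-\be_i)\}<\rho_i(\be).
\end{equation}
For $L=\varnothing$ this is the condition on multi-partitions used in \cite{ER,FM}.
\medskip

The cells of $\cN_{\bd,\f}$ are replaced here by strata that have the homotopy type of iterated sphere bundles. The main step is a formula for the Gysin image of the class of such a sphere in terms of odd tautological classes (Proposition \ref{gysin}).

We only treat the stability condition under which the framing generates the representation. We do not solve the harder problems for an arbitrary stability parameter, namely the construction of tautological bases and Reineke's conjecture on cell decompositions \cite{R2}. Our main result is the following.

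\begin{theorem}\label{main}
The admissible monomials form a basis of $H^*(X_\bd,\Z)$.

In particular, the cohomology of the variety of submodules of codimension $d$ in $(\C F_g)^w$ has a $\Z$-basis consisting of the monomials in the classes $c_k$ and $b_{a,k}$ ($1\le k\le d$, $1\le a\le g$) that have fewer than $w+(g-1)e$ factors of degree $\ge2(d-e)$, for every $0\le e<d$.
\end{theorem}

\section{Stratification of the Hilbert schemes}

\subsection{Hilbert schemes with invertible loops}
Let $Q^\f$ be obtained from $Q$ by adding a vertex $\infty$ and $\f_i$ arrows $\infty\to i$ for every $i\in I$. We write $s(a)$ and $t(a)$ for the source and the target of an arrow. Every dimension vector is extended by $1$ at $\infty$. Let $V_i=\C^{\bd_i}$ and
$$R=\prod_{a\in Q_1^\f\setminus L}\Hom(V_{s(a)},V_{t(a)})\times\prod_{a\in L}\GL(V_{t(a)}),\qquad G=\prod_{i\in I}\GL(V_i).$$
A point $M=(M_a)\in R$ is \emph{stable} if it is generated by $V_\infty$. The group $G$ acts freely on the open set $R^\st$ of stable points, and $X_\bd=R^\st/G$ is an open subvariety of $\cN_{\bd,\f}$ \cite{Ki,ER}. A subspace preserved by an invertible operator is also preserved by its inverse, so inverses of loops are not needed in the definition of stability.

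Cohomology has integer coefficients unless stated otherwise. We have $H^*(X_\bd)=H^*_G(R^\st)$. We write $\cU_i$ both for the equivariant bundle $R\times V_i$ and for the induced bundle on $X_\bd$. We put $c_{i,0}=1$ and $c_{i,k}=0$ for $k<0$.

\subsection{Slots and histories}
We use the trees of \cite{R1,ER,FM}, but we also need to record the intermediate stages of their construction.

A \emph{slot} is a pair $v=(a,n)$, where $a\in Q_1^\f$ and $1\le n\le\bd_{s(a)}$. It stands for the $n$-th column of $M_a$. Its target is $t(v)=t(a)$. We call $v$ an \emph{$L$-slot} if $a\in L$. A slot is \emph{available} for a vector $0\le\be\le\bd$ if $n\le\be_{s(a)}$. By \eqref{rho},
\begin{equation}\label{count}
\#\{\text{slots with target $i$ available for $\be$}\}=\rho_i(\be)+\be_i.
\end{equation}
We fix a total order on the slots such that $(a,n)<(a,n+1)$.

A \emph{history} is a sequence of distinct slots, each labelled \emph{new} or \emph{critical}, obtained by the following rules. The empty sequence is a history. Given a history $h$, let $\be(h)_i$ be the number of its new slots with target $i$. If all slots available for $\be(h)$ occur in $h$, then $h$ is \emph{terminal}. Otherwise, the smallest available slot $v$ that does not occur in $h$ is the \emph{next slot}, and $h$ has the following successors:
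\begin{enumerate}
\item $h^-$, obtained by appending $v$ as a critical slot. We then put $k_v=\be(h)_{t(v)}$.
\item $h^+$, obtained by appending $v$ as a new slot. It exists only if $\be(h)_{t(v)}<\bd_{t(v)}$.
\end{enumerate}
A terminal history is \emph{complete} if $\be(h)=\bd$. We write $C(h)$ for the set of critical slots of $h$, and $C_L(h)$ for the subset of $L$-slots. The slots of an arrow $a$ that occur in $h$ are $(a,1),\dots,(a,m_a)$, for some $m_a=m_a(h)\le\be(h)_{s(a)}$.

\begin{remark}\label{trees}
Attach to a slot $(a,n)$ of $h$ the path $ap$, where $p$ is the path of the $n$-th new slot with target $s(a)$, or the trivial path if $s(a)=\infty$. The paths of the new slots of a complete history, together with the trivial path, form a subtree of dimension $\bd$ in the tree of paths starting at $\infty$. Each such subtree arises from exactly one complete history: label the next slot new if and only if its path lies in the subtree.
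\end{remark}

\subsection{The strata}
For every history $h$, we define a $G$-stable locally closed subset $Y_h\subset R$ and pointwise independent equivariant sections $u_{i,1},\dots,u_{i,\be(h)_i}$ of $\cU_i$ over $Y_h$. We start with $Y_\varnothing=R$ and $u_{\infty,1}=1$. If $v=(a,n)$ is the next slot of $h$, with target $i$, and $k=\be(h)_i$, then
$$Y_{h^-}=\{M\in Y_h: M_au_{s(a),n}\in\langle u_{i,1},\dots,u_{i,k}\rangle\},\qquad Y_{h^+}=Y_h\setminus Y_{h^-}.$$
Over $Y_{h^+}$ we put $u_{i,k+1}=M_au_{s(a),n}$. If $k=\bd_i$, then $Y_{h^-}=Y_h$.

Let $\varepsilon_1,\varepsilon_2,\dots$ denote standard basis vectors. Let $P_h\subset G$ be the subgroup fixing the first $\be(h)_i$ of them in every $V_i$. Then
$$Y_h=G\times^{P_h}Y_h^0,$$
where $Y_h^0\subset Y_h$ is given by $u_{i,k}=\varepsilon_k$ for all $i,k$. Equivalently, $Y_h^0\subset R$ is given by one condition for every slot $v=(a,n)$ of $h$:
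\begin{enumerate}
\item If $v$ is the $k$-th new slot with target $t(a)$, then the $n$-th column of $M_a$ is $\varepsilon_k$.
\item If $v$ is critical, then the $n$-th column of $M_a$ lies in $\langle\varepsilon_1,\dots,\varepsilon_{k_v}\rangle$.
\end{enumerate}
Let $W_h$ be the variety of tuples of columns, indexed by the slots of $h$, that satisfy these conditions and in which the $m_a$ columns of each $a\in L$ are linearly independent. The projection $Y_h^0\to W_h$ is $P_h$-invariant. It therefore defines a $G$-invariant map $Y_h\to W_h$.

\begin{lemma}\label{strata}
The variety $Y_h$ is smooth, and the following hold.
\begin{enumerate}
\item If $v$ is the next slot of $h$ and $i=t(v)$, then $\iota:Y_{h^-}\hookrightarrow Y_h$ is the zero locus of a transversal section of an equivariant bundle with Euler class $c_{i,\bd_i-k_v}$.
\item If $h$ is complete, then $Y_h\subset R^\st$ and $Y_h\simeq G\times W_h$.
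\item If $h$ is terminal and not complete, then $Y_h\cap R^\st=\varnothing$.
\end{enumerate}
\end{lemma}
\begin{proof}
The variety $Y_h^0$ is open in an affine space, so $Y_h$ is smooth. In (1) the bundle is $\cU_i/\langle u_{i,1},\dots,u_{i,k_v}\rangle$, which has the same Chern classes as $\cU_i$. On $Y_h^0$ the section consists of the last $\bd_i-k_v$ entries of the column $v$. These are among the coordinates of the affine space, so the section is transversal.

If $h$ is terminal, then the vectors $u_{i,k}$ span the subrepresentation generated by $V_\infty$. This proves (3) and the inclusion in (2). If $h$ is complete, then $P_h$ is trivial and all slots occur in $h$, hence $Y_h^0=W_h$.
\end{proof}

\section{Admissible monomials}
For an $L$-slot $v=(a,n)$ with target $i$, let
$$b_v=b_{a,\bd_i-n+1}.$$
This is a bijection between $L$-slots and odd generators. The degree of $b_v$ is $2(\bd_i-n)+1$. Therefore
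\begin{equation}\label{bdeg}
\deg b_v\ge2(\bd_i-\be_i)\iff v\text{ is available for }\be.
\end{equation}
Let $h$ be a complete history. An \emph{allowed factor} for a slot $v\in C(h)$ with target $i$ is either $c_{i,j}$ with $0\le j\le\bd_i-k_v$ or, if $v$ is an $L$-slot, $b_v$. In this section monomials are formal expressions.

\begin{lemma}\label{allowed}
Let $h$ be complete, and let $\xi_v$ be an allowed factor for every $v\in C(h)$. Then $\prod_{v\in C(h)}\xi_v$ is admissible.
\end{lemma}
\begin{proof}
Let $0\le\be\le\bd$ with $\be\ne\bd$. Let $h'$ be the longest initial segment of $h$ with $\be(h')\le\be$. It is followed in $h$ by a new slot $v^*$, whose target $i$ satisfies $\be(h')_i=\be_i<\bd_i$. The slot $v^*$ and all slots of $h'$ are available for $\be$.

Suppose that $v\in C(h)$ has target $i$ and $\deg\xi_v\ge2(\bd_i-\be_i)$. If $\xi_v$ is even, then $k_v\le\be_i$, so $v$ occurs in $h'$ and is available for $\be$. If $\xi_v$ is odd, then $v$ is available for $\be$ by \eqref{bdeg}. Among the $\rho_i(\be)+\be_i$ slots counted in \eqref{count}, at least $\be_i+1$ are new in $h$. Hence there are fewer than $\rho_i(\be)$ such slots $v$.
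\end{proof}

For a complete history $h$ and a subset $K\subset C_L(h)$, we define
$$\mu(h,K)=\prod_{v\in K}b_v\prod_{v\in C(h)\setminus K}c_{t(v),\bd_{t(v)}-k_v}.$$
The next proof adapts the passage from multi-partitions to trees in \cite{ER,FM}.

\begin{lemma}\label{onto}
Every admissible monomial has the form $\mu(h,K)$.
\end{lemma}
\begin{proof}
Let $\mu$ be admissible. Let $K$ be the set of $L$-slots $v$ such that $b_v$ occurs in $\mu$. For $0\le k<\bd_i$, let $p_{i,k}$ be the exponent of $c_{i,\bd_i-k}$ in $\mu$.

We construct a history step by step. Suppose that $h$ has been constructed and has the next slot $v$. Put $i=t(v)$ and $k=\be(h)_i$. We label $v$ new if $v\notin K$, $k<\bd_i$, and $C(h)\setminus K$ already contains $p_{i,k}$ slots $u$ with $t(u)=i$ and $k_u=k$. Otherwise we label $v$ critical.

The process ends with a terminal history $h$. Let $\be=\be(h)$. For $k<\bd_i$, the number of slots $u\in C(h)\setminus K$ with $t(u)=i$ and $k_u=k$ is at most $p_{i,k}$, with equality if $k<\be_i$. By \eqref{count}, $h$ has $\rho_i(\be)$ critical slots with target $i$. So for every $i$ with $\be_i<\bd_i$ we obtain
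$$\rho_i(\be)\le\sum_{k\le\be_i}p_{i,k}+\#\{v\in K: t(v)=i,\ v\text{ is available for }\be\}.$$
By \eqref{bdeg}, the right-hand side is the number of factors of $\mu$ at $i$ of degree $\ge2(\bd_i-\be_i)$. As $\mu$ is admissible, this forces $\be=\bd$. Thus $h$ is complete, all slots of $K$ are critical, and $\mu=\mu(h,K)$.
\end{proof}

\section{Odd tautological classes}

\subsection{Classes of an automorphism}
Let $U$ be a complex vector bundle over a paracompact space $Y$, and let $\alpha$ be an automorphism of $U$. The mapping torus of $\alpha$ is a bundle $U^\alpha$ over $Y\times S^1$. We define $b(U,\alpha)=\sum_k b_k(U,\alpha)$, where $b_k(U,\alpha)\in H^{2k-1}(Y)$, by
$$c(U^\alpha)=c(U)\times1+b(U,\alpha)\times\eta.$$
Here $\eta$ is a fixed generator of $H^1(S^1)$. These classes commute with pull-back and have the following properties.
\begin{enumerate}
\item[(B1)] $b(U,\mathrm{id})=0$, and $b_k(U,\alpha)=0$ if $k$ exceeds the rank of $U$.
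\item[(B2)] $b(U,\alpha\alpha')=b(U,\alpha)+b(U,\alpha')$.
\item[(B3)] If $\alpha$ preserves a subbundle $U'$ with quotient $U''$, then
$$b(U,\alpha)=b(U',\alpha)c(U'')+c(U')b(U'',\alpha).$$
\end{enumerate}
Property (B2) follows by pulling back along the pinch map $S^1\to S^1\vee S^1$, and (B3) is the Whitney formula. Applying the definition to the Borel construction of $R$, we obtain the classes
$$b_{a,k}=b_k(\cU_{t(a)},M_a)\in H_G^{2k-1}(R),\qquad a\in L.$$

\subsection{Stiefel varieties}
For $0\le m\le k$, let $\St(k,m)$ be the variety of $k\times m$ matrices of rank $m$. We use the following classical facts \cite{Bo}.

The trivial bundle of rank $k$ over $\GL_k$ has a tautological automorphism. Its classes $b_1,\dots,b_k$ are, up to sign, the suspensions of the universal Chern classes, and $H^*(\GL_k)$ is the exterior algebra on them. The projection $\GL_k\to\St(k,m)$ to the first $m$ columns identifies $H^*(\St(k,m))$ with the subalgebra generated by $b_l$, $k-m<l\le k$. We denote these generators by
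$$\sigma_l\in H^{2l-1}(\St(k,m)),\qquad k-m<l\le k.$$
For $m<k$, the fibre of the projection $\St(k,m+1)\to\St(k,m)$ is homotopy equivalent to $S^{2(k-m)-1}$. The class $\sigma_{k-m}$ restricts to a generator of its top cohomology.

The classes $\sigma_l$ satisfy two compatibilities.
\begin{enumerate}
\item[(S1)] The projection $\St(k,m+1)\to\St(k,m)$ pulls $\sigma_l$ back to $\sigma_l$.
\item[(S2)] Consider the map $\St(k,m)\to\St(k+1,m)$ that adds a zero row, and the map $\St(k,m)\to\St(k+1,m+1)$, $\varphi\mapsto\varphi\oplus1$. Both pull $\sigma_l$ back to $\sigma_l$ for $l\le k$, and $\sigma_{k+1}$ back to $0$.
\end{enumerate}
Indeed, the maps in (S2) are covered by $\gamma\mapsto\gamma\oplus1$, followed in the second case by a permutation of columns. This permutation is homotopic to the identity of $\GL_{k+1}$.

\begin{lemma}\label{frame}
Let $U$ be a bundle of rank $d$ over $Y$ with an automorphism $\alpha$ and pointwise independent sections $u_1,\dots,u_k$. Let $m\le k$, and assume that $\alpha u_1,\dots,\alpha u_m$ lie in the span of these sections. Let $\varphi:Y\to\St(k,m)$ be the matrix of their coordinates. Then
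$$b_j(U,\alpha)=\sum_{l=k-m+1}^k\varphi^*\sigma_l\cdot c_{j-l}(U),\qquad j>d-m.$$
\end{lemma}
\begin{proof}
The fibre of $\GL_k\to\St(k,m)$ is homotopy equivalent to $\GL_{k-m}$, and $b_1,\dots,b_{k-m}$ restrict to its exterior generators. By the Leray--Hirsch theorem, $H^*(Y)$ injects into the cohomology of $Y\times_{\St(k,m)}\GL_k$. We may therefore assume that $\varphi$ lifts to a map $\gamma:Y\to\GL_k$.

Choose a splitting $U=\cO^k\oplus U'$, where $\cO^k$ is spanned by the given sections. The automorphism $\alpha'=(\gamma\oplus1)^{-1}\alpha$ fixes $u_1,\dots,u_m$. By (B1) and (B3), we have $b_j(U,\alpha')=0$ for $j>d-m$. For such $j$, properties (B2) and (B3) give
$$b_j(U,\alpha)=b_j(U,\gamma\oplus1)=\sum_{l=1}^k\gamma^*b_l\cdot c_{j-l}(U').$$
The bundle $U'$ has rank $d-k$, and $c(U')=c(U)$. So only the terms with $l\ge j-d+k>k-m$ can be non-zero. For these terms $\gamma^*b_l=\varphi^*\sigma_l$.
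\end{proof}

\subsection{Cohomology of the strata}
Let $h$ be a history and $v=(a,n)\in C_L(h)$. The first $n$ columns of $a$ define a map $W_h\to\St(k_v,n)$. We denote by
$$\sigma_v\in H^{2(k_v-n)+1}(W_h)$$
the pull-back of $\sigma_{k_v-n+1}$, and we use the same symbol for its pull-back to $H^*_G(Y_h)$. This class is compatible with extending the history, and $\sigma_v^2=0$. For $K\subset C_L(h)$, let $\sigma_K=\prod_{v\in K}\sigma_v$, in the order of $h$.

\begin{lemma}\label{coh}
Let $h$ be a history and $\be=\be(h)$.
\begin{enumerate}
\item The classes $\sigma_K$, for $K\subset C_L(h)$, form a basis of $H^*(W_h)$.
\item The class $c_{i,\bd_i-\be_i}$ is not a zero divisor in $H^*_G(Y_h)$, for every $i\in I$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) We use induction on the length of the history. Let $v=(a,n)$ be the next slot of $h$. We have $W_{h^+}\simeq W_h$, because a new column is automatically independent of the earlier ones. If $a\notin L$, then $W_{h^-}=W_h\times\C^{k_v}$. If $a\in L$, then $n\le k_v$, and $W_{h^-}\to W_h$ is a pull-back of $\St(k_v,n)\to\St(k_v,n-1)$. The classes $1$ and $\sigma_v$ restrict to a basis of the cohomology of the fibre, and we apply the Leray--Hirsch theorem.

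(2) We have $H_G^*(Y_h)=H^*_{P_h}(Y_h^0)$. The Borel construction of $Y_h^0$ is a fibre bundle over $W_h\times BP_h$. Its fibre parametrizes the remaining columns and is homotopy equivalent to $\prod_{a\in L}\GL_{\bd_{t(a)}-m_a}$. The classes $b_{a,j}$ with $j\le\bd_{t(a)}-m_a$ restrict to its exterior generators. By the Leray--Hirsch theorem and (1), $H_G^*(Y_h)$ is a free module over the polynomial ring
$$H^*(BP_h)=\Z[c_{i,k}: i\in I,\ 1\le k\le\bd_i-\be_i].$$
The class $c_{i,\bd_i-\be_i}$ is a non-zero element of this ring.
\end{proof}

\subsection{The Gysin formula}
Let $a\in L$ be a loop at $i$, and let $h$ be a history. The coordinates of the vectors $M_au_{i,n}$, for $n\le m_a(h)$, define a $G$-invariant map
$$\varphi_{a,h}:Y_h\to\St(\be(h)_i,m_a(h)).$$

\begin{lemma}\label{visible}
Each class $\varphi_{a,h}^*\sigma_l$ is either zero or equal to $\sigma_u$ for some $u\in C_L(h)$.
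\end{lemma}
\begin{proof}
We use induction on the length of $h$. The map changes in only two cases. If a new slot with target $i$ is appended, then the map is composed with one of the maps in (S2). If a critical slot $v$ of the arrow $a$ is appended, then the old classes are unchanged by (S1), and the one additional class is $\sigma_v$.
\end{proof}

The next proof uses the argument of Atiyah and Bott \cite{AB} that a class supported on a stratum is determined by its restriction to the stratum, if the Euler class is not a zero divisor. This is the reason for working on $R$ rather than on $R^\st$.

\begin{proposition}\label{gysin}
Assume that the next slot of $h$ is an $L$-slot $v=(a,m+1)$ with target $i$. Let $d=\bd_i$, $k=\be(h)_i$ and $\iota:Y_{h^-}\hookrightarrow Y_h$. Then, in $H^*_G(Y_h)$,
\begin{equation}\label{gy}
\iota_*\sigma_v=b_v-\sum_{l=k-m+1}^k\varphi_{a,h}^*\sigma_l\cdot c_{i,d-m-l}.
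\end{equation}
\end{proposition}
\begin{proof}
Let $\beta$ denote the right-hand side, and recall that $b_v=b_{a,d-m}$.

If $k<d$, then on $Y_{h^+}$ we have $\varphi_{a,h^+}=\varphi_{a,h}\oplus1$. We apply Lemma \ref{frame} with $(k+1,m+1)$ in place of $(k,m)$ and with $j=d-m$. Together with (S2), it shows that $\beta$ vanishes on $Y_{h^+}$. By the Gysin sequence, $\beta=\iota_*\sigma'$ for some $\sigma'\in H_G^*(Y_{h^-})$. If $k=d$, this holds because $\iota$ is the identity.

On $Y_{h^-}$ we apply Lemma \ref{frame} with $(k,m+1)$ and $j=d-m$. By (S1), the terms with $l>k-m$ are those subtracted in $\beta$. The remaining term, with $l=k-m$, gives
$$\iota^*\beta=\sigma_v\cdot c_{i,d-k}.$$
On the other hand, $\iota^*\iota_*\sigma'=\sigma'\cdot c_{i,d-k}$ by Lemma \ref{strata}. It follows from Lemma \ref{coh}(2) that $\sigma'=\sigma_v$.
\end{proof}

\section{The tautological basis}

\subsection{Lifting classes from the strata}
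Let $h=(v_1,\dots,v_N)$ be a complete history, and let $h_r=(v_1,\dots,v_r)$. A class in $H^*_G(Y_{h_r})$ will be called \emph{standard} if it is an integral linear combination of products
\begin{equation}\label{std}
\sigma_{K'}\cdot\prod_{v\in C(h)\setminus C(h_r)}\xi_v,
\end{equation}
where $K'\subset C_L(h_r)$ and $\xi_v$ is an allowed factor for $v$.

\begin{lemma}\label{lift}
For every $K\subset C_L(h)$ there are standard classes $T_r(h,K)\in H_G^*(Y_{h_r})$, for $0\le r\le N$, such that $T_N(h,K)=\sigma_K$ and the following hold.
\begin{enumerate}
\item If $v_r$ is new, then $T_{r-1}(h,K)$ restricts to $T_r(h,K)$.
\item If $v_r$ is critical, then $T_{r-1}(h,K)=\iota_*T_r(h,K)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We use descending induction on $r$. Put $v=v_r$ and $i=t(v)$. If $v$ is new, then all factors of \eqref{std} are defined on $Y_{h_{r-1}}$. We define $T_{r-1}$ by the same expression as $T_r$.

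If $v$ is critical, we have to show that $\iota_*$ sends a product \eqref{std} to a standard class. Up to sign, the product is $\iota^*\zeta$ or $\sigma_v\cdot\iota^*\zeta$, where $\zeta$ is the product of the factors other than $\sigma_v$. In the first case its image is $c_{i,\bd_i-k_v}\cdot\zeta$, which is standard.

In the second case its image is $(\iota_*\sigma_v)\cdot\zeta$. By Proposition \ref{gysin} and Lemma \ref{visible}, the class $\iota_*\sigma_v$ is a linear combination of $b_v$ and of classes $\sigma_u\cdot c_{i,j}$, where $u\in C_L(h_{r-1})$. The inequality $l>k-m$ in \eqref{gy} gives $j<\bd_i-k_v$. Therefore $c_{i,j}$ is zero or an allowed factor for $v$. If $\sigma_u$ already occurs in $\zeta$, then the term vanishes. Hence the image is standard.
\end{proof}

\begin{proposition}\label{Tbasis}
The restrictions to $R^\st$ of the classes $T_0(h,K)$, for complete histories $h$ and subsets $K\subset C_L(h)$, form a basis of $H^*(X_\bd)$.
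\end{proposition}
\begin{proof}
For a history $p$ of length $r$, put $Y_p^\st=Y_p\cap R^\st$. We show by descending induction on $r$ that the classes $T_r(h,K)$, where $h$ is a complete history extending $p$, restrict to a basis of $H^*_G(Y_p^\st)$.

For terminal $p$ this follows from Lemma \ref{strata} and Lemma \ref{coh}(1). If $p^-$ is the only successor of $p$, then $Y_{p^-}=Y_p$ and there is nothing to prove. Otherwise we have the Gysin sequence
$$\dots\to H_G^{*-2s}(Y_{p^-}^\st)\xrightarrow{\iota_*}H_G^*(Y_p^\st)\to H_G^*(Y_{p^+}^\st)\to\dots,$$
where $s$ is the codimension of $Y_{p^-}$ in $Y_p$. By induction and Lemma \ref{lift}(1), the classes with $h$ extending $p^+$ restrict to a basis of $H_G^*(Y_{p^+}^\st)$. So the restriction map is surjective in all degrees, and $\iota_*$ is injective. Gysin maps commute with restriction to open subsets. Hence, by induction and Lemma \ref{lift}(2), the classes with $h$ extending $p^-$ form a basis of the image of $\iota_*$. This completes the induction. The proposition is the case $p=\varnothing$.
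\end{proof}

\subsection{Proof of Theorem \ref{main}}
By Proposition \ref{Tbasis}, the group $H^*(X_\bd)$ is free, and its rank is the number of pairs $(h,K)$. Each class $T_0(h,K)$ is standard, so it is a linear combination of admissible monomials by Lemma \ref{allowed}. Therefore the admissible monomials generate $H^*(X_\bd)$. By Lemma \ref{onto}, their number is at most the rank. Hence they form a basis. For the free group $F_g$ we have $\rho(e)=w+(g-1)e$, which gives the second statement. \qed

\begin{remark}\label{bij}
The proof also shows that $(h,K)\mapsto\mu(h,K)$ is a bijection onto the set of admissible monomials. The strata and this bijection depend on the order of the slots. The basis does not.
\end{remark}

\subsection{Multilinear arrows}
The same proof applies to moduli of algebras, in the spirit of the non-associative Hilbert schemes of \cite{Ka,BM}. Allow every arrow $a\notin L$ to have a sequence of sources $j_1,\dots,j_r$, and let $M_a$ be a linear map $V_{j_1}\otimes\dots\otimes V_{j_r}\to V_{t(a)}$. Call $M$ stable if no proper graded subspace containing $V_\infty$ is closed under all the maps $M_a$. In \eqref{rho}, replace the summand $\be_j$ by $\be_{j_1}\cdots\be_{j_r}$.

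\begin{theorem}
With these changes, the admissible monomials form a basis of $H_G^*(R^\st,\Z)$.
\end{theorem}
\begin{proof}
A slot is now a tuple $(a;n_1,\dots,n_r)$, standing for the vector $M_a(\varepsilon_{n_1}\otimes\dots\otimes\varepsilon_{n_r})$. It is available for $\be$ if $n_s\le\be_{j_s}$ for all $s$. Then \eqref{count} holds. As before, $P_h$ fixes the vectors of the slots available for $\be(h)$, and the entries of all these vectors are coordinates on $R$. No other property of the arrows outside $L$ was used.
\end{proof}

\section{Free groups}
In this section $X_d$ is the variety of submodules of codimension $d$ in $(\C F_g)^w$, where $g,w,d\ge1$. Its dimension is $wd+(g-1)d^2$.

\subsection{Mixed Hodge polynomials}
Let
$$H(X_d;q,t)=\sum_{p,n}\dim\operatorname{Gr}^W_{2p}H^n(X_d,\Q)\,q^pt^n.$$
For a slot $v=(a,n)$, we write $n_v=n$.

\begin{corollary}\label{hodge}
The mixed Hodge structure on $H^*(X_d,\Q)$ is a direct sum of Tate structures, and
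$$H(X_d;q,t)=\sum_h\prod_{v\in C(h)\setminus C_L(h)}(qt^2)^{d-k_v}
\prod_{v\in C_L(h)}\Big((qt^2)^{d-k_v}+qt\,(qt^2)^{d-n_v}\Big),$$
where $h$ runs over the complete histories.
\end{corollary}
\begin{proof}
The class $c_k$ has type $(k,k)$. The class $b_{a,k}$ is pulled back from $H^*_{\GL_d}(\GL_d,\Q)$, for the conjugation action. This group embeds into $H^*(BT\times T,\Q)$, where $T$ is the diagonal torus. The image of our class is
$$\pm\sum_j\theta_j\,e_{k-1}(x_1,\dots,\hat x_j,\dots,x_d),$$
where $x_j\in H^2(BT)$ and $\theta_j\in H^1(T)$ are the standard generators, all of type $(1,1)$. So $b_{a,k}$ has type $(k,k)$. The statement follows from Theorem \ref{main} and Remark \ref{bij}.
\end{proof}

Let $w=1$. Then all $1+(g-1)d$ critical slots of a complete history are $L$-slots. By Remark \ref{trees}, the complete histories correspond to $g$-ary trees with $d$ nodes. Therefore $H^*(X_d,\Z)$ has rank
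$$\frac{2^{(g-1)d+1}}{gd+1}\binom{gd+1}{d}.$$
The stratification is defined over any field, and it gives
$$\#X_d(\mathbb F_q)=\sum_h\prod_{v\in C(h)}(q^{k_v}-q^{n_v-1})=q^{\dim X_d}H(X_d;q^{-1},-1).$$
For $g=2$, it is proved in \cite{BR} that this number is
$(q-1)^{d+1}q^{(d+1)(d-2)/2}\sum_\pi q^{\operatorname{inv}\pi}$,
where $\pi$ runs over the indecomposable permutations of $d+1$ letters. Corollary \ref{hodge} refines this count by the cohomological degree.

\begin{example}
Let $w=1$ and $d=2$. A monomial is admissible if it does not contain $c_2$ and has fewer than $g$ factors among $c_1,b_{1,2},\dots,b_{g,2}$. Hence
$$H(X_2;q,t)=(1+qt)^g\sum_{j+r<g}\binom gr(qt^2)^j(q^2t^3)^r.$$
For $g=2$ this gives $(q-1)^3(q^3+2q^2)$ points. The indecomposable permutations $321$, $231$ and $312$ have $3$, $2$ and $2$ inversions, in agreement with \cite{BR}.
\end{example}

\subsection{Automorphisms of the free group}
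The group $\Aut(F_g)$ acts on $X_d$ and on the character variety $\cX_d=\Hom(F_g,\GL_d)/\!/\GL_d$. For a monomial $\mu$, let $r_a(\mu)$ be the number of its factors of the form $b_{a,k}$.

\begin{corollary}
Let $g\ge2$.
\begin{enumerate}
\item The action of $\Aut(F_g)$ on $H^n(X_d,\Z)$ factors through $\GL_g(\Z)$. Over $\Q$, it is the restriction of the polynomial representation of $\GL_g$ with character
$$\sum_{\mu}y_1^{r_1(\mu)}\cdots y_g^{r_g(\mu)},$$
where $\mu$ runs over the admissible monomials of degree $n$.
\item The action of $\Aut(F_g)$ on the intersection cohomology $IH^*(\cX_d,\Q)$ factors through $\GL_g(\Z)$.
\end{enumerate}
\end{corollary}
\begin{proof}
(1) The classes $c_k$ are invariant. By (B2), the map $\gamma\mapsto b_k(\cU,M_\gamma)$ is a homomorphism from $F_g$, so it factors through $\Z^g$. Theorem \ref{main} gives an equivariant surjection
$$\Z[c_1,\dots,c_d]\otimes\textstyle\bigwedge(\Z^g\otimes\Z^d)\to H^*(X_d,\Z).$$
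Over $\Q$, its kernel is stable under $\mathrm{SL}_g$, because $\mathrm{SL}_g(\Z)$ is Zariski dense. A monomial of degree $n$ and weight $2p$ has $2p-n$ odd factors. So the kernel is also homogeneous in the number of odd factors, and is stable under $\GL_g$. The admissible monomials form a basis of weight vectors of the quotient.

(2) The morphism $\pi:X_d\to\cX_d$ is projective \cite{Ki} and equivariant. The irreducible representations are dense in $\cX_d$, and the fibre over each of them is $\mathbb P^{wd-1}$. By the decomposition theorem \cite{BBD}, the intersection complex of $\cX_d$ is the summand with full support in a perverse cohomology sheaf of $R\pi_*\Q$, and the perverse spectral sequence degenerates. The perverse filtration and the decomposition by supports are canonical. Hence $IH^*(\cX_d,\Q)$ is an equivariant subquotient of $H^*(X_d,\Q)$, and (2) follows from (1).
\end{proof}

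\end{document}
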